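\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Graph Reconstruction from Subgraphs with Few Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we are told, for every graph $F$ with at most $k$ edges, how many copies of $F$ lie in an unknown graph on $n$ vertices. Let $r(n)$ be the least $k$ for which this always identifies the unknown graph.

M\"uller's counting argument of 1977 gives $r(n)\le 1+\log_2 n!$, which has order $n\log n$, and unions of cycles give $r(n)\ge\lfloor n/2\rfloor$. We show that the counting bound has the wrong order:
\[r(n)=O\bigl(n(\log\log n)^2\bigr).\]
In contrast, if graphs are identified only under even permutations of the vertices, then the counting bound is correct to within a factor $2+o(1)$ for infinitely many $n$.
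\end{abstract}

\section{Introduction and Definitions}
Let $V$ be a set of $n$ vertices, and regard a graph on $V$ as a set of pairs. Given a group $\Gamma$ of permutations of $V$, the {\em $k$-deck} of a graph records how many of its subgraphs lie in each $\Gamma$-orbit of graphs with at most $k$ edges. Two graphs are {\em $k$-distinguishable} if their $k$-decks differ. The {\em reconstruction number} $r(\Gamma)$ is the least $k$ such that graphs in different orbits are always $k$-distinguishable. Write $r(n)$ for $r(S_n)$. Logarithms are to base $2$.

The number $r(n)$ has two other natural readings. It is the degree needed for invariant polynomials to separate all graphs on $n$ vertices; see~\cite{GU} for a recent account of this connection. It is also the number of edges that a graph $F$ must be allowed if the numbers of homomorphisms from such $F$ are to separate them.

Building on an argument of Lov\'asz~\cite{L}, M\"uller~\cite{M} introduced a counting method which gives
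\[r(\Gamma)\le 1+\log|\Gamma|.\]
Alon, Caro, Krasikov and Roditty~\cite{ACKR} developed this for arbitrary group actions; see also~\cite{MS}. More is known for special classes of graphs~\cite{B}, but we know of no earlier bound valid for all graphs that has order smaller than $n\log n$. Our result reduces the gap between the upper and lower bounds from a factor $\log n$ to a factor $(\log\log n)^2$.

\begin{thm}\label{T:main}
There is an absolute constant $C$ such that, for all $n\ge 6$,
\[\lfloor n/2\rfloor\le r(n)\le Cn(\log\log n)^2.\]
\end{thm}

We do not prove that $r(n)=O(n)$, and we leave that question open.

The idea behind the upper bound has an analogue in Pebody's determination of the reconstruction number of $\Z_2^n$~\cite{P}, which also goes below the counting bound. He projects a set to a multiset on a smaller hypercube. There indistinguishability has to be paid for with multiplicity, and only a limited multiplicity is available. We project the vertices of a graph to the hypercube $\{0,1\}^B$ by recording their neighbours in a small set $B$. The degree needed to learn the multiplicity of a point is then charged to that multiplicity, and the multiplicities add up to $n$. No theorem of~\cite{P} is used.

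This projection forgets the edges outside $B$. To recover them, we show that for a suitable $B$ the graph consists of a part whose vertices are cheap to locate and a part whose adjacency matrix has low rank, apart from small diagonal blocks. The only substantial results we quote are the matroid union and base packing theorems.

Section~\ref{S:lower} contains the lower bounds. Section~\ref{S:interp} proves an interpolation theorem on the hypercube. Section~\ref{S:multi} uses it to identify multisets, and Section~\ref{S:structure} reduces graphs to multisets.

\section{Lower Bound}\label{S:lower}
The linear bound comes from a standard example. Its analogue for induced subgraphs is treated in~\cite{SW}.

\begin{thm}\label{T:cycles}
For $n\ge 6$ we have $r(n)\ge\lfloor n/2\rfloor$.
\end{thm}

\begin{proof}
Let $F$ be connected with fewer than $\lfloor n/2\rfloor$ edges, and let $j\ge\lfloor n/2\rfloor$. No cycle of $F$ is long enough to wind around $C_j$, so every homomorphism $F\to C_j$ lifts to the two-way infinite path. The number of these homomorphisms is therefore $j$ times a number that depends only on $F$.

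Hence $C_n$ and the disjoint union of $C_{\lfloor n/2\rfloor}$ and $C_{\lceil n/2\rceil}$ receive equally many homomorphisms from $F$. Taking products, the same holds for disconnected $F$. Numbers of embeddings are linear combinations of numbers of homomorphisms from quotients, so the two graphs have the same $(\lfloor n/2\rfloor-1)$-deck.
\end{proof}

The next example shows that Theorem~\ref{T:main} fails for a subgroup of index two. Its proof is the usual cancellation in a Vandermonde determinant.

\begin{thm}\label{T:alternating}
If $d\ge 6$ and $n=2^d+d$, then $r(A_n)\ge d2^{d-1}=(\frac12-o(1))\,n\log n$.
\end{thm}

\begin{proof}
Start with a graph on a $d$-element set $D$ that has no non-trivial automorphism. For each subset of $D$, add a vertex with exactly that neighbourhood. The resulting graph $G$ has no non-trivial automorphism either, since $D$ is recognised by its degrees. So if $\tau$ is a transposition, then $G$ and $\tau G$ lie in different $A_n$-orbits.

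To compare their decks, it is enough to evaluate
\[\sum_{\sigma\in S_n:\ \sigma F\subseteq G}\operatorname{sign}(\sigma)\]
for graphs $F$ on $V$. Suppose that $F$ has fewer than $d2^{d-1}$ edges, and group the terms according to the set $D'=\sigma^{-1}D$. If a group is non-empty, then $V\setminus D'$ is independent in $F$. The sizes of the subsets of $D'$ add up to $d2^{d-1}$, so two of the $2^d$ vertices outside $D'$ have the same neighbourhood in $F$. Composing with their transposition cancels the terms of the group in pairs. So the sum is zero.
\end{proof}

\section{Interpolation on the Hypercube}\label{S:interp}
We begin with a halving argument of the kind used by Wigderson and Yehudayoff~\cite{WY}. A {\em literal} is a function $x_i$ or $1-x_i$.

\begin{lem}\label{L:interp}
Let $Y\subseteq\{0,1\}^N$ have $y$ points, and let $u\in Y$. There is a polynomial of degree at most $\log y$ which is $1$ at $u$, is $0$ on the rest of $Y$, and has absolute value at most $y^{\log y}$ throughout $\{0,1\}^N$.
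\end{lem}

\begin{proof}
We use induction, the case $y=1$ being clear. Let $z$ be the coordinatewise majority of $Y$, with ties broken arbitrarily. If $u\ne z$, then some literal is $1$ at $u$ and at no more than $y/2$ points of $Y$ in all. Multiply it by the polynomial for $u$ within that subset. The result has absolute value at most $y^{\log y-1}$. If $u=z$, subtract from $1$ the polynomials just found for the other $y-1$ points.
\end{proof}

When the points span a large space we can do much better. We will need an approximate form of the scaling theorem of Barthe~\cite{Ba} and Forster~\cite{F}, and we include a proof.

\begin{lem}\label{L:scaling}
Let $W$ be a space of real functions on a finite set $D$, and let $M\ge1$. Suppose that the restriction of $W$ to any $Z\subseteq D$ has dimension at least $|Z|/M$. Then there are weights $\omega_v>0$ such that the orthogonal projection $\Pi$ of $\R^D$ onto
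\[\{(\sqrt{\omega_v}f(v))_{v\in D}:f\in W\}\]
has $\Pi_{vv}\ge 1/(2M)$ for every $v\in D$.
\end{lem}

\begin{proof}
Fix a basis of $W$, let $a_v$ be the column vector of its values at $v$, and put $S=\sum_v\omega_va_va_v^{\mathsf T}$. Then $\Pi_{vv}=\omega_va_v^{\mathsf T}S^{-1}a_v$. Start with all weights equal to $1$, and double $\omega_v$ whenever $\Pi_{vv}<1/(2M)$. Each doubling multiplies $\det S$ by $1+\Pi_{vv}$. So after $m$ doublings $\det S$ has grown by a factor of at most $e^{m/(2M)}$.

Now choose a basis from the vectors $a_v$ greedily, in decreasing order of weight. For every $j\ge1$ it contains at least a fraction $1/M$ of the points of weight at least $2^j$. The product of its weights is therefore at least $2^{m/M}$. By the Cauchy--Binet formula, $\det S\ge c\,2^{m/M}$ for some $c>0$ independent of $m$. Since $e^{1/2}<2$, the process stops.
\end{proof}

Let $Y$ be a finite list of vectors in $\{1\}\times\{0,1\}^N$, with repetitions allowed. Write $\rk$ for the dimension of the real span. An {\em $M$-core} of $Y$ is a sublist $U$ that minimises
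\[|Y\setminus U|+M\rk U.\]
Comparing $U$ with $U\cup Z$, with $U\setminus Z$ and with the empty list gives
\begin{align}
\rk(U\cup Z)-\rk U&\ge|Z|/M&&\text{for }Z\subseteq Y\setminus U,\label{E:out}\\
\rk U-\rk(U\setminus Z)&\le|Z|/M&&\text{for }Z\subseteq U,\label{E:in}\\
\rk U&\le|Y|/M.\label{E:rank}
\end{align}
So the core has small rank. The points outside it can be picked out in a degree that does not depend on the length of the list.

\begin{thm}\label{T:cheap}
Let $M\ge2$, let $U$ be an $M$-core of $Y$, and let the vector $a$ occur in $Y\setminus U$. Then $a$ does not occur in $U$, and it occurs at most $M$ times in $Y$. Moreover, some polynomial of degree $O((\log M)^2)$ is $1$ at $a$ and $0$ at every other vector of $Y$.
\end{thm}

\begin{proof}
The first two claims follow from~\eqref{E:out}. Let $D$ be the set of distinct vectors in $Y\setminus U$, and consider the linear forms that vanish on $U$. By~\eqref{E:out}, their restrictions to $D$ satisfy the hypothesis of Lemma~\ref{L:scaling}. Take the resulting projection $\Pi$, and for $u,v\in D$ put $\rho_u(v)=\Pi_{uv}/\Pi_{uu}$. Then $\rho_u(v)=\sqrt{\omega_v}f_u(v)$ for a linear form $f_u$ vanishing on $U$, and
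\[\rho_u(u)=1,\qquad \sum_{v\in D}\rho_u(v)^2=\frac1{\Pi_{uu}}\le 2M.\]

At most $8M$ points $v$ have $|\rho_u(v)|>1/2$. By Lemma~\ref{L:interp}, there is a polynomial $g_u$ of degree at most $\log(8M)$ which is $1$ at $u$ and $0$ at the others among these points. It is bounded on $D$ by $\Lambda=(8M)^{\log(8M)}$.

Choose an integer $K=O((\log M)^2)$ with $2^{K-2}>2M\Lambda$. The matrix with entries $\rho_u(v)^Kg_u(v)$ has diagonal entries $1$, and
\[\sum_{v\ne u}|\rho_u(v)^Kg_u(v)|\le\Lambda\,2^{2-K}\cdot2M<1.\]
It is therefore invertible. After rescaling its columns, we see that the polynomials $f_u^Kg_u$ span all functions on $D$. They all vanish on $U$, so a linear combination of them has the required values.
\end{proof}

\section{Identifying Multisets}\label{S:multi}
For the rest of the paper $n$ is large, $\lambda=\log n$ and $t=\lceil\lambda\rceil$. Fix two non-isomorphic graphs $G$ and $H$ on $V$. A {\em copy} is a graph on $V$ isomorphic to one of them. We evaluate polynomials on copies by letting $x_{uv}=x_{vu}$ indicate whether $uv$ is an edge, with $x_{vv}=0$.

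We will maintain a non-empty set of copies, called the {\em survivors}. Initially every copy survives. A {\em move} takes a polynomial that is non-zero at some survivor and discards the survivors at which it vanishes. The {\em cost} of the move is the degree of the polynomial. Something is {\em fixed} if it is the same for all survivors.

\begin{lem}\label{L:moves}
If moves of total cost $c$ leave survivors that are all isomorphic, then $G$ and $H$ are $2c$-distinguishable.
\end{lem}

\begin{proof}
Let $p$ be the product of the polynomials used. One of the sums $\sum_{\sigma\in S_n}p(\sigma G)^2$ and $\sum_{\sigma\in S_n}p(\sigma H)^2$ is zero and the other is positive. So some monomial of degree at most $2c$ has different sums over the two orbits. If $F$ is the set of pairs appearing in this monomial, then $G$ and $H$ contain different numbers of copies of $F$.
\end{proof}

We will often use a simple count. Suppose that a quantity takes equal values on any two survivors which are isomorphic by a map that is the identity on $B\subseteq V$. Then it takes at most $2n^{|B|}$ values, since that is a bound on the number of ways to place $B$ in $G$ or $H$.

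In this language, the counting bound takes the following form.

\begin{lem}\label{L:halving}
If the survivors induce at most $N$ different graphs on $P\subseteq V$, then the graph induced on $P$ can be fixed at cost at most $\log N$.
\end{lem}

\begin{proof}
While more than one graph remains, some literal is $1$ on at least one of them and at most half of them. Use it as a move.
\end{proof}

Given $B\subseteq V$, the {\em $B$-profile} of a vertex $v$ is the vector $(1,(x_{vb})_{b\in B})$. Given a set $Q$ of $q$ vertices, each ordering $u_1,\ldots,u_q$ of $Q$ has a {\em picture}, which is the vector of all the values $x_{u_iu_j}$ and $x_{u_ib}$ with $b\in B$. The {\em $B$-type} of $Q$ consists of $q$ and the set of its pictures. We drop $B$ from these terms when it is clear.

Now suppose we are given disjoint subsets of $V\setminus B$, called {\em blocks}, each with at most $t$ vertices. Let $z_T(X)$ be the number of blocks of type $T$ in the survivor $X$. Thus $z(X)=(z_T(X))_T$ is a multiset of types. A subset $B'\subseteq B$ {\em separates} a set $\cT$ of types if the distinct $B$-profiles appearing in these types have distinct restrictions to $B'$. In that case the members of $\cT$ give distinct $B'$-types.

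Call the blocks {\em admissible} if the following hold for all survivors $X$ and $X'$.
\begin{enumerate}
\item[(A1)] If some isomorphism $X\to X'$ is the identity on $B$, then $z(X)=z(X')$.
\item[(A2)] Let $\cT$ be a set of types, each occurring at least $3t$ times in both $X$ and $X'$, such that $z_T(X)=z_T(X')$ for all $T\notin\cT$. If $B'$ separates $\cT$ and some isomorphism $X\to X'$ is the identity on $B'$, then $z(X)=z(X')$.
\end{enumerate}
Admissibility is preserved when survivors are discarded.

\begin{thm}\label{T:multiset}
If $|B|\le n/\lambda^7$ and the blocks are admissible, then $z$ can be fixed at cost $O(n(\log\lambda)^2)$.
\end{thm}

\begin{proof}
At each moment, let $N$ be the number of distinct values of $z$ on the survivors. By (A1), initially $\log N\le1+|B|\lambda$. For a polynomial $p$ in the coordinates of a picture of $q$ vertices, let $[p]$ be the sum of $p$ over all orderings of all blocks of size $q$. This is a polynomial in the edge variables of degree at most $\deg p$, and its value is a linear function of $z$.

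\medskip\noindent{\em Step 1: limiting the types.}
Call a type {\em popular} if it occurs in more than half of the $N$ values of $z$. There are at most $2n$ popular types, and so at most $2n\,t!$ pictures of popular types.

Suppose that an unpopular type occurs, say with $q$ vertices. By Lemma~\ref{L:interp}, some polynomial $p$ of degree $O(\lambda^2)$ vanishes on all popular pictures of $q$ vertices but not on some picture of this type. Consider the pairs consisting of a value of $z$ and a picture of $q$ vertices which occurs in it and at which $p\ne0$. There is at least one pair, and there are at most $Nn\,t!$.

If there are more than $N/2$ pairs, they cannot all have the same picture, since their pictures are unpopular. So we can multiply $p$ by a literal that keeps at least one pair and at most half of them. After $O(\lambda^2)$ such multiplications, at most $N/2$ pairs remain. The move $[p^2]$ then costs $O(\lambda^2)$ and at least halves $N$.

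Repeat this until every type that occurs is popular. The total cost is $O(n)$. From now on at most $2n$ types occur among all the survivors. By Lemma~\ref{L:interp}, each $z_T$ therefore agrees on the survivors with a polynomial of degree $O(\lambda^2)$.

\medskip\noindent{\em Step 2: thinning.}
Call $T$ {\em live} if $z_T$ is not fixed, and let $\cT$ be the current set of live types. This set can only shrink. For a positive integer $s$, {\em thinning at $s$} is the following procedure.

Suppose that some live $T$ has $z_T\le s$ in at least half of the $N$ values of $z$. If some survivor has $z_T>s$, use the move $\prod_{j=0}^s(z_T-j)$. Otherwise use the same product with one factor omitted, keeping only a least frequent value of $z_T$ among those that occur. In either case the cost is $O(s\lambda^2)$ and $N$ is at least halved. Repeat while possible.

Thinning costs $O(s\lambda^2\log N)$, where $N$ is measured at its start. At its end, every live $z_T$ has average greater than $s/2$ over the values of $z$. Since $\sum_Tz_T\le n$, we then have
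\begin{equation}\label{E:live}
|\cT|\le 2n/s.
\end{equation}

Thin at $s=t^4$, which costs $O(n)$. Then take each live type $T$ in turn. If some survivor has $z_T\ge3t$, discard those with $z_T<3t$; otherwise fix $z_T$. This costs $O(\lambda^3)$ for each type, and so $O(n)$ in all by~\eqref{E:live}. From now on every live type occurs at least $3t$ times in every survivor.

\medskip\noindent{\em Step 3: reading a multiplicity.}
Put $M=t^5$. Form a list $Y$ by taking, for each live type, the profiles of the vertices of one block of that type. Then $|Y|\le t|\cT|$. Choose an $M$-core of $Y$, and suppose that it is not all of $Y$.

By Theorem~\ref{T:cheap} there are a profile $a$ in $Y$, appearing in at most $M$ live types, and a polynomial of degree $O((\log\lambda)^2)$ which picks out $a$ from $Y$. Let $T$ be one of these types, with $q$ vertices. At most $Mq!$ pictures of live types have $q$ vertices and begin with a vertex of profile $a$. Lemma~\ref{L:interp} picks out from them one picture of $T$.

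Multiplying the two polynomials gives a polynomial $p$ which is $1$ on this picture and $0$ on every other picture of a live type with $q$ vertices. Its degree is
\[O((\log\lambda)^2)+\log(Mq!)=O(q(\log\lambda)^2).\]
The types that are not live have fixed multiplicities. So on the survivors $[p]=cz_T+c_0$, for constants $c>0$ and $c_0$.

Let $m$ be the largest value of $z_T$ on the survivors. The move
\[\prod_{j=0}^{m-1}\bigl([p]-cj-c_0\bigr)\]
fixes $z_T=m$, at cost $O(mq(\log\lambda)^2)$. We say that $T$ has been {\em read}. In every survivor the blocks of type $T$ now contain exactly $mq$ vertices, and we charge the cost to them. No type is read twice, so all readings together cost $O(n(\log\lambda)^2)$.

\medskip\noindent{\em Step 4: doubling the threshold.}
Suppose that~\eqref{E:live} holds for some $s$. Read multiplicities until either no live type remains or the chosen core is all of $Y$. In the first case we are done. In the second,~\eqref{E:rank} gives
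\[1\le\rk Y\le\frac{2tn}{sM}.\]
Choose $B'\subseteq B$ of size $\rk Y-1$ so that its coordinates, together with the constant coordinate, span all coordinate functions on $Y$. Then $B'$ separates $\cT$. By (A2), we have $N\le2n^{|B'|}\le n^{\rk Y}$. Thinning at $2s$ therefore costs
\[O(s\lambda^2\cdot\lambda\rk Y)=O(n/\lambda),\]
and gives~\eqref{E:live} with $2s$ in place of $s$.

After $O(\lambda)$ repetitions no live type remains. These thinnings cost $O(n)$ in all, which completes the proof.
\end{proof}

The simplest case is that of single vertices.

\begin{cor}\label{C:profiles}
If $|B|\le n/\lambda^7$, then the multiset of $B$-profiles of all vertices can be fixed at cost $O(n(\log\lambda)^2)$. After that, the $B$-profile of any given vertex can be fixed, equal to its value in any chosen survivor, at cost at most $\lambda$.
\end{cor}

\begin{proof}
Fix the graph induced on $B$ by Lemma~\ref{L:halving}, and take the single vertices outside $B$ as blocks. Condition (A1) is clear. In (A2), the two survivors have equally many vertices of each $B'$-profile. The contributions from $B$ and from types outside $\cT$ agree, and the members of $\cT$ have distinct $B'$-profiles. So (A2) holds and Theorem~\ref{T:multiset} applies. The last claim follows from Lemma~\ref{L:interp}.
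\end{proof}

\section{Structure of the Surviving Graphs}\label{S:structure}
We use two classical facts about a finite list $Y$ of vectors and a positive integer $m$; see~\cite[Chapter 42]{S}. The {\em matroid union theorem} says that the largest size of a union of $m$ linearly independent sublists is
\[\min_{Z\subseteq Y}\bigl(|Y\setminus Z|+m\rk Z\bigr).\]
The {\em base packing theorem} says that $Y$ contains $m$ disjoint bases of its span if $|Z|\ge m(\rk Y-\rk(Y\setminus Z))$ for all $Z\subseteq Y$.

Put $L=\lceil6\lambda^7\rceil$, and start with all copies as survivors. Our first aim is to make every column of the adjacency matrix almost a linear function of the profiles. A product of determinants certifies the choice of $B$ that achieves this.

\begin{lem}\label{L:columns}
At cost $O(n(\log\lambda)^2)$ we can arrange that there are sets $B_0,U\subseteq V$, with $|B_0|\le2n/L$, that have the following properties. Here $a_v$ denotes the $B_0$-profile of $v$.
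\begin{enumerate}
\item[(i)] The multiset of all profiles is fixed. For each $v\notin U$ the profile $a_v$ is fixed, is shared by at most $L^3$ vertices, and does not occur in $U$.
\item[(ii)] In every survivor, the profiles of $U$ have rank at most $n/L^3$, and $U$ contains $L^2$ disjoint sets whose profiles are bases of their span.
\item[(iii)] For every survivor and every $w\in V$, there is a linear form $f_w$ such that $x_{uw}=f_w(a_u)$ for all but at most $L$ vertices $u\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
For a copy $X$ and $B\subseteq V$, let $g(X,B)$ be the largest size of a union of $L$ sets of vertices, each having linearly independent $B$-profiles. Choose $X_0$ and $B_0$ to maximise
\[g(X,B)-\tfrac12L|B|.\]
Then $|B_0|\le2n/L$. Write $g=g(X_0,B_0)$, and take $L$ disjoint sets attaining it. For each of them choose a maximal minor of its profiles that is non-zero at $X_0$. Use the product of these minors as a move; its cost is at most $n$. By maximality, every survivor $X$ now satisfies
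\begin{equation}\label{E:stable}
g(X,B_0)=g,\qquad g(X,B_0\cup\{w\})\le g+L/2\quad\text{for all }w\notin B_0.
\end{equation}

Fix the multiset of $B_0$-profiles by Corollary~\ref{C:profiles}. Choose a survivor, and let $U$ be an $L^3$-core of its list of profiles. For each $v\notin U$, use the polynomial of Theorem~\ref{T:cheap} to fix $a_v$ at its value in this survivor. This costs $O(n(\log L)^2)$ in all and gives (i). The set $U$ is now an $L^3$-core in every survivor. So (ii) follows from~\eqref{E:in}, \eqref{E:rank} and the base packing theorem.

For (iii) we may assume that $w\notin B_0$. For $Y\subseteq V$ write $\rk Y$ for the rank of its $B_0$-profiles, and put $\phi(Y)=|V\setminus Y|+L\rk Y$. The matroid union theorem and~\eqref{E:stable} show that $\phi\ge g$. They also give a set $Y$ for which the same expression, computed with $(B_0\cup\{w\})$-profiles, is at most $g+L/2$.

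Hence $\phi(Y)\le g+L/2$, and the extra coordinate does not increase the rank of $Y$. So $x_{uw}$ is a linear function of $a_u$ for $u\in Y$. Put $Z=U\setminus Y$. By submodularity of rank and~\eqref{E:in},
\[\rk(U\cup Y)-\rk Y\le\rk U-\rk(U\setminus Z)\le|Z|/L^3.\]
It follows that
\[g\le\phi(U\cup Y)\le\phi(Y)-|Z|+|Z|/L^2\le g+L/2-|Z|/2,\]
and so $|Z|\le L$.
\end{proof}

The exceptions in (iii) form a sparse graph. Its large components can be identified by counting, and its small components will be our blocks.

\begin{thm}\label{T:structure}
At cost $O(n(\log\lambda)^2)$ we can arrange that there are sets $B\subseteq P\subseteq V$ with $|B|\le n/\lambda^7$, and a partition of $V\setminus P$ into blocks of at most $t$ vertices, with the following properties. Here $\mu(u,w)$ is a function only of the $B$-profiles of $u$ and $w$, and it is the same function for all survivors.
\begin{enumerate}
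\item[(S1)] The graph induced on $P$ is fixed.
\item[(S2)] If $u$ lies in a block, and $w$ lies neither in that block nor in $B$, then $x_{uw}=\mu(u,w)$.
\item[(S3)] In every survivor, each block is connected by its pairs $uw$ for which $x_{uw}\ne\mu(u,w)$ or $x_{uw}\ne\mu(w,u)$.
\item[(S4)] An isomorphism between survivors that is the identity on $B$ takes blocks to blocks.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{L:columns}. In one survivor choose disjoint sets $J_1,\ldots,J_{L^2}\subseteq U$ as in (ii). They have at most $n/L$ vertices in all. Fix the $B_0$-profiles of these vertices at their present values, at cost $O(n)$. Let $B_1$ be the union of $B_0$ and the sets $J_i$, and fix the multiset of $B_1$-profiles.

For each $w$ and $i$, let $f_{w,i}$ be the linear form on the span of the profiles of $U$ that satisfies $f_{w,i}(a_j)=x_{jw}$ for $j\in J_i$. By (iii), all but at most $L$ of these $L^2$ forms equal the restriction of $f_w$ to that span. This restriction is thus their majority value, and is determined by the $B_1$-profile of $w$.

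By averaging, there is an index $i$ for which $f_{w,i}$ differs from the majority value for at most $n/L$ vertices $w$. Call these vertices {\em spoiled}. The same $i$ works for all survivors, since the multiset of $B_1$-profiles is fixed. For $u\in U$ define
\[\mu(u,w)=f_{w,i}(a_u)=\sum_{j\in J_i}c_j(a_u)\,x_{jw},\]
where the $c_j$ are linear forms dual to the fixed vectors $a_j$, $j\in J_i$. This is a polynomial of degree at most $2$, and it depends only on $B_1$-profiles. If $w$ is unspoiled, then $x_{uw}=\mu(u,w)$ for all but at most $L$ vertices $u\in U$.

Call a pair of unspoiled vertices $u,w\in U$ {\em skew} if $\mu(u,w)\ne\mu(w,u)$. One of these two values must then differ from $x_{uw}$, so there are at most $nL$ skew pairs. Call a vertex {\em irregular} if it is spoiled or lies in more than $L^2$ skew pairs. There are at most $3n/L$ irregular vertices, and whether a vertex is irregular depends only on its $B_1$-profile.

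Choose a survivor and fix the $B_1$-profiles of its irregular vertices, at cost $O(n)$. The set of irregular vertices is then fixed. Let $B$ be its union with $B_1$, so that $|B|\le6n/L\le n/\lambda^7$.

For each survivor define an auxiliary graph on $V\setminus B$, joining $u\in U$ to $w\ne u$ whenever $x_{uw}\ne\mu(u,w)$. Every vertex $w$ of this graph has at most $L+L^2$ neighbours in $U$. Indeed, at most $L$ of them satisfy $x_{uw}\ne\mu(u,w)$, and each of the others forms a skew pair with $w$. Add a root, and join it to all vertices of $V\setminus(B\cup U)$.

Choose a survivor for which this rooted graph has the fewest components, and take a spanning forest of it that contains all edges at the root. Every other edge of the forest is witnessed by a non-zero polynomial value $x_{uw}-\mu(u,w)$. Use these polynomials as moves, at cost at most $2n$. The rooted graph of every survivor now contains the forest. By minimality, it has the same components as the forest.

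Let the blocks be the components that avoid the root and have at most $t$ vertices. They lie in $U$. Let $P$ consist of all vertices of $V$ not in a block. Properties (S2) and (S3) hold by construction. An isomorphism between survivors that is the identity on $B$ preserves profiles. It therefore preserves $U$ and the auxiliary graph, which gives (S4).

It remains to obtain (S1). We count the possible restrictions to $P$ of isomorphisms from survivors to $G$ or $H$. There are at most $2n^{|B|}$ choices of the target graph and the images of $B$. These determine the images of $U$ and of the auxiliary graph. After that:
\begin{itemize}
\item each vertex outside $B\cup U$ has at most $L^3$ possible images, by (i);
\item there are at most $n/t$ components in $P$ that avoid the root, and one chosen vertex in each has at most $n$ possible images;
\item every other vertex of $P\setminus B$ lies in $U$ and is reached along the forest, so it has at most $L+L^2$ possible images.
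\end{itemize}
The logarithm of the total is $O(n\log L)$. Lemma~\ref{L:halving} now fixes the graph induced on $P$ at that cost.
\end{proof}

By (S1) and (S2), a survivor is determined up to isomorphism by its multiset of block types. More precisely, a map between survivors that is the identity on $P$, and takes blocks to blocks while preserving pictures, preserves adjacency. In particular, two blocks of the same type can be exchanged by an automorphism that moves nothing else.

To apply Theorem~\ref{T:multiset} we must recognise frequent blocks without knowing all of $B$. Call a non-empty set $Q$ of at most $t$ vertices in a graph a {\em cell} if there are pairwise disjoint sets $Q=Q_1,Q_2,\ldots,Q_{3t}$ and bijections $u\mapsto u_i$ from $Q$ to $Q_i$, with $u_1=u$, such that:
\begin{itemize}
\item for all $i\ne j$, exchanging $u_i$ with $u_j$ for every $u\in Q$, and moving nothing else, is an automorphism;
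\item $Q$ is connected by its pairs $uv$ with $x_{uv}\ne x_{uv_2}$.
\end{itemize}
The exchanges show that $x_{uv_i}=x_{uv_2}=x_{vu_2}$ for all $i\ge2$, and that each $Q_i$ is also a cell. By (S2) and (S3), a block whose type occurs at least $3t$ times in a survivor is a cell of that survivor.

\begin{lem}\label{L:cells}
Two cells of a graph are equal or disjoint.
\end{lem}

\begin{proof}
Suppose that the cells $Q$ and $Q'$ meet and that $Q\not\subseteq Q'$. By connectedness there are $u\in Q\cap Q'$ and $v\in Q\setminus Q'$ with $x_{uv}\ne x_{uv_i}$ for all $i\ge2$. Choose $j\ge2$ with $Q'_j$ disjoint from $Q$. Then choose $i\ge2$ with $Q_i$ disjoint from $Q'\cup Q'_j$. Both choices are possible because $3t-1>2t$.

The exchange of $Q'$ and $Q'_j$ takes $u$ to some $w\in Q'_j$, and does not move $v$ or $v_i$. Hence $x_{wv}\ne x_{wv_i}$. But the exchange of $Q$ and $Q_i$ takes $v$ to $v_i$ and does not move $w$, which is a contradiction.
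\end{proof}

\begin{lem}\label{L:admissible}
The blocks of Theorem~\ref{T:structure} are admissible.
\end{lem}

\begin{proof}
Condition (A1) follows from (S4). Let $X$, $X'$, $\cT$ and $B'$ be as in (A2), and call a block {\em frequent} if its type lies in $\cT$. Frequent blocks are cells. By Lemma~\ref{L:cells}, every other cell is disjoint from them.

Obtain $Z$ from $X$ by deleting all but $3t$ blocks of each type in $\cT$, and obtain $Z'$ from $X'$ in the same way. There is an isomorphism $Z\to Z'$ that is the identity on $P$ and preserves blocks and their types. We claim that a set $Q$ disjoint from the frequent blocks is a cell of $X$ if and only if it is a cell of $Z$.

If $Q$ is a cell of $X$, then each of its partners $Q_i$ is either a frequent block or disjoint from all of them. By permuting frequent blocks within their types, we can move all the partners into $Z$. The exchanges then restrict to automorphisms of $Z$.

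Conversely, let $Q$ be a cell of $Z$, and consider the exchange of $Q_i$ and $Q_j$. Every deleted block has a retained block of the same type that is disjoint from $Q_i\cup Q_j$. Corresponding vertices of these two blocks have the same neighbours in $Q_i\cup Q_j$. So the exchange remains an automorphism when it is extended by the identity to $X$. This proves the claim, which applies equally to $X'$ and $Z'$.

It follows that, for each $B'$-type, $X$ and $X'$ have equally many cells of that type which are not frequent blocks. They also have equally many cells of that type altogether, because some isomorphism $X\to X'$ is the identity on $B'$. So they have equally many frequent blocks of each $B'$-type. Since $B'$ separates $\cT$, this gives $z(X)=z(X')$.
\end{proof}

The upper bound follows, and with Theorem~\ref{T:cycles} it completes the proof of Theorem~\ref{T:main}.

\begin{cor}
Any two non-isomorphic graphs on $n$ vertices contain different numbers of copies of some graph with $O(n(\log\log n)^2)$ edges.
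\end{cor}

\begin{proof}
By enlarging the constant we may assume that $n$ is large. Apply Theorem~\ref{T:structure}. By Lemma~\ref{L:admissible} and Theorem~\ref{T:multiset}, we can then fix the multiset of block types, after which all survivors are isomorphic. The total cost is $O(n(\log\lambda)^2)$, and Lemma~\ref{L:moves} gives the result.
\end{proof}

\end{document}
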